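\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_2}

\title{Infinitely many closed geodesics on quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act properly, cocompactly and isometrically on a connected manifold $M$, with orbit space of dimension at least two. Suppose that some point has discrete orbit and that its isotropy representation contains $-\mathrm{id}$. We prove that the Riemannian stack $[M/G]$ has infinitely many closed geodesics through that point. No further assumption is made on the metric, the dimension or the fundamental group. In particular, every centre of symmetry of a closed Riemannian manifold of dimension at least two lies on infinitely many closed geodesics. We also find infinitely many closed geodesics on every torus quotient of a simply connected closed manifold with the mod $2$ cohomology of $\mathbb{C}P^m$, $m\geq 2$, for every invariant metric.
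\end{abstract}

\tableofcontents

\section{Introduction}

This paper applies Morse theory to the closed geodesics of differentiable stacks. On a closed Riemannian manifold, closed geodesics are the critical points of the energy on the free loop space, and the \textbf{closed geodesic problem} asks whether there are infinitely many of them as soon as the dimension is at least two. The difficulty is that the iterates of a single geodesic already give infinitely many critical points. Gromoll and Meyer \cite{GM2} overcame it when the Betti numbers of the loop space are unbounded, and Bangert \cite{Ba} and Franks \cite{Fr} settled the two-sphere. Very recently the problem was solved for all spheres \cite{OAI}, then for compact rank one symmetric spaces \cite{CDZ1}, and finally for all closed manifolds with finite fundamental group, by Chen, Deng and Zhang \cite{CDZ2} and by Wang \cite{Wa}.

The same question makes sense on a singular quotient. Riemannian metrics on stacks were defined by del Hoyo and Fernandes \cite{dHF}, their geodesics by del Hoyo and de Melo \cite{dHdM}, and the Morse theory of functions on stacks was developed by Ortiz and Valencia \cite{OV}. For a quotient $[M/G]$ the problem is to find geodesics of $M$ that are orthogonal to the orbits and close up in the quotient, and to count them modulo $G$. If $G$ has positive dimension, the theorems above give no information about this: the geodesics they produce need not be orthogonal to the orbits, and infinitely many of them may be translates of a single one.

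Earlier work on singular spaces concerns mostly orbifolds. Guruprasad and Haefliger \cite{GuH} found one closed geodesic on every compact nondevelopable orbifold, and infinitely many on simply connected ones whose rational cohomology needs two generators. Lange \cite{La} found infinitely many on every compact $2$-orbifold. Further existence results are due to Lange and Zwickler \cite{LZ} and, for leaf spaces, to Alexandrino and Javaloyes \cite{AJ}.

We solve the closed geodesic problem for two classes of quotient stacks, in which the isotropy groups may have positive dimension. Let $G$ act properly, cocompactly and isometrically on a connected manifold $M$. Call $x\in M$ a \textbf{centre} if its orbit is discrete and some element of $G_x$ acts on $T_xM$ as $-\mathrm{id}$. Our main result, Theorem \ref{Main}, says that \emph{if $x$ is a centre and $\dim M/G\geq 2$, then $[M/G]$ has infinitely many closed geodesics through $[x]$}. It holds for every invariant metric and every fundamental group. It applies, for instance, to semifree circle actions with an isolated fixed point on closed manifolds of dimension at least four. Even for finite $G$ it does not follow from \cite{CDZ2,Wa}, since the geodesics pass through a prescribed point. Theorem \ref{Torus} shows that no centre is needed for torus actions on cohomology complex projective spaces. We do not settle the problem for arbitrary compact stacks, where even the existence of one closed geodesic remains open \cite{LZ}.

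The proof studies geodesics orthogonal to the fixed set of an involution. In the essential case this set has two components. Folding a path at its midpoint then gives an inequality
$$b_0(2t)\geq b_0(t)+b_1(t),$$
where $b_k(t)$ counts the homology classes of paths from the first component to the $k$-th one ($k=0,1$) that are present at length $t$ and die later. If there are finitely many closed geodesics then $b_0$ is bounded, so $b_1$ vanishes on arbitrarily long intervals. A parity count shows that this is impossible.

The idea of playing a Smith inequality against a bound on the lifetime of homology classes comes from \cite{Sh,CGG} and, for geodesics, from \cite{OAI,CDZ1,CDZ2,Wa}. A doubling inequality for brake orbits appears in \cite{RO}. The cutting and Mayer--Vietoris arguments of Section \ref{S:4} are those of \cite{OAI,CDZ1}. We include proofs because we need them for all manifolds with singly generated mod $2$ cohomology; compare \cite[Rmk.~1.1]{Wa}. The new points are the gain coming from the second fixed component and the parity obstruction, which holds for degenerate critical orbits of a compact group.

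Here is an outline. Section \ref{S:2} fixes the terminology and states the results that we quote. In Section \ref{S:3} we introduce chords and control the local homology of their iterates. Section \ref{S:4} describes the length filtration of path spaces, see Proposition \ref{Transfer}. In Section \ref{S:5} we prove the doubling inequality, Proposition \ref{Doubling}, and carry out the parity argument. Section \ref{S:6} contains the two theorems and some examples.

\section{Preliminaries}\label{S:2}

We collect here what we need about geodesics on stacks, Morse theory on path spaces and involutions. Homology and cohomology have coefficients in $\F$ unless another field is named.

\subsection{Closed geodesics on quotient stacks}

Let a Lie group $G$ act properly and isometrically on a connected Riemannian manifold $M$ of dimension $n$, with $M/G$ compact. Then $M$ is complete and the action groupoid $G\ltimes M\rightrightarrows M$ presents a separated Riemannian stack $[M/G]$, see \cite{dHF}. The geodesics of this stack \cite{dHdM} are represented by the \textbf{horizontal} geodesics of $M$, those orthogonal to the orbits. A geodesic that is orthogonal to one orbit is horizontal, because its inner product with a Killing field is constant.

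\begin{definition}
A \textbf{closed geodesic} of $[M/G]$ is given by a horizontal unit speed geodesic $c:\mathbb{R}\to M$ such that $c(t+T)=g\,c(t)$ for some $T>0$, some $g\in G$ and all $t$. Two such geodesics $c,\tilde c$ give \textbf{the same} closed geodesic if $\tilde c(t)=h\,c(\pm t+t_0)$ for some $h\in G$ and $t_0\in\mathbb{R}$.
\end{definition}

Thus iterates and reversals are not counted separately. The kernel of the action plays no role, so we regard $G$ as a closed group of isometries.

\subsection{Path spaces and local homology}\label{S:2.2}

For $N,N'\subset M$ let $P(N,N')$ be the space of $H^1$ paths $[0,1]\to M$ from $N$ to $N'$, with energy $E(\gamma)=\int_0^1|\dot\gamma|^2$ and length $L(\gamma)$. Suppose that $N,N'$ are compact submanifolds without boundary and put $Y=P(N,N')$. Then $E$ satisfies the Palais--Smale condition, and its nonconstant critical points are the geodesics orthogonal to $N$ and $N'$ at their ends.

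We write $Y^t=\{E<t^2\}$ and call $t>0$ \textbf{regular} if $t^2$ is a regular value. For regular $t$, the space $Y^t$ is homotopy equivalent to a compact manifold with boundary consisting of broken geodesics, compatibly with isometries and with the reversal of paths. In particular $H_*(Y^t)$ is finite dimensional. Reparametrization shows that $Y^t\subset\{L<t\}$ is a weak equivalence. See \cite{Mi,GH} for these standard facts.

Let a compact group $K$ of isometries preserve $N$ and $N'$. Let $\mathcal{O}=K\cdot c$ be an isolated critical orbit of length $t$, index $\lambda$ and nullity $\nu$, where the nullity includes the directions of the orbit. Its \textbf{local homology} is $C_*(\mathcal{O})=H_*(Y^t\cup\mathcal{O},Y^t)$. If $t'<t<t''$, the values $t',t''$ are regular, and the critical points between them form finitely many orbits of length $t$, then
\begin{equation}\label{eq:local}
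H_*(Y^{t''},Y^{t'})\cong\bigoplus_{\mathcal{O}}C_*(\mathcal{O}).
\end{equation}

On a slice to $\mathcal{O}$ the point $c$ is an isolated critical point. By the splitting lemma \cite{GM1}, its local homology $\mathcal{C}_*$ is that of an isolated critical point of a \textbf{reduced function} on $\mathbb{R}^e$, with $e=\nu-\dim\mathcal{O}$, shifted up by $\lambda$. So $\mathcal{C}_*$ is finite dimensional and lies in degrees $[\lambda,\lambda+e]$. Moreover $\mathcal{C}_\lambda\neq0$ only if the reduced function has a local minimum, and $\mathcal{C}_{\lambda+e}\neq 0$ only if it has a local maximum. Inside a tube around $\mathcal{O}$ the pair defining $C_*(\mathcal{O})$ is a fibre bundle over $\mathcal{O}$. Hence there is a spectral sequence with local coefficients
\begin{equation}\label{eq:slice}
H_a(\mathcal{O};\mathcal{C}_b)\Longrightarrow C_{a+b}(\mathcal{O}),
\end{equation}
and $C_*(\mathcal{O})$ lies in degrees $[\lambda,\lambda+\nu]$. All of this holds over any field.

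\subsection{Three quoted results}

Let $M$ be closed and simply connected of positive dimension $n$, and let $\Omega=P(x,x)$ be its based loop space. We say that $M$ is \textbf{monogenic} if
$$H^*(M)=A:=\F[a]/(a^{m+1}),\qquad \deg a=d\geq2,\qquad n=md.$$
In that case we write $A_i=A/(a^{i+1})$. A subspace of $M$ is \textbf{of type $A_i$} if restriction identifies its cohomology with $A_i$.

\begin{theorem}[McCleary \cite{Mc}]\label{McCleary}
If the numbers $\dim H_q(\Omega)$ are bounded, then $M$ is monogenic.
\end{theorem}

\begin{theorem}[Smith, Bredon; see {\cite[Ch.~III and Ch.~VII, \S3]{Br}}]\label{Bredon}
Let $F\neq\emptyset$ be the fixed set of a nontrivial smooth involution of a monogenic manifold. If $m=1$, then $F$ has the cohomology of a sphere. If $m\geq2$, then either $H^*(F)=\F[b]/(b^{m+1})$ with $\deg b=d/2$, or $F$ has two components, of types $A_i$ and $A_j$ with $i+j=m-1$.
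\end{theorem}

\begin{theorem}[Block, Manin and Weinberger {\cite[Thm.~B]{BMW}}]\label{FixedDegree}
For each $q$ there is a constant $C_q$ such that, for all $t$, a class in $H_q(\Omega^t)$ that vanishes in $\Omega$ already vanishes in $\Omega^{t+C_q}$.
\end{theorem}

\section{Chords and their iterates}\label{S:3}

In this section $M$ is closed, $K$ is a compact group of isometries and $\sigma\neq\mathrm{id}$ is a central involution of $K$. Let $F$ be the fixed set of $\sigma$ and let $F_0$ be a $K$-invariant component of $F$.

\begin{definition}
A \textbf{chord} is a unit speed geodesic $c:\mathbb{R}\to M$ which starts orthogonally to $F_0$ and meets $F$ orthogonally at some positive time.
\end{definition}

A geodesic meets $F$ orthogonally at time $t$ exactly when $\sigma c(t+s)=c(t-s)$ for all $s$. For a chord, the set of such times is closed, is invariant under the reflections in its own points, and has $0$ as an isolated point. It therefore equals $\ell\mathbb{Z}$ for some $\ell>0$, and $c$ has period $2\ell$. We denote by $c_k$ the restriction of $c$ to $[0,k\ell]$, reparametrized on $[0,1]$.

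Since the orbit of $c(0)$ lies in $F_0$, a chord is horizontal, and so it gives a closed geodesic of $[M/K]$. If another chord gives the same closed geodesic, its initial vector is a $K$-translate of $\pm\dot c(0)$ or $\pm\dot c(\ell)$. Hence the following holds whenever $[M/K]$ has finitely many closed geodesics.

\begin{assumption}\label{Finite}
The initial vectors of chords form finitely many $K$-orbits.
\end{assumption}

Let $F'$ be a $K$-invariant component of $F$. The nonconstant critical points on $P(F_0,F')$ are those $c_k$ that end in $F'$. Under Assumption \ref{Finite} they form isolated orbits, and the number of orbits with length in an interval $[t,t+1]$ is bounded independently of $t$.

\begin{lemma}\label{Iteration}
Under Assumption \ref{Finite}, for each chord $c$ there is $\mu\geq0$ such that the index of $c_k$ is $k\mu+O(1)$. Moreover, $\dim C_*(K\cdot c_k)$ is bounded independently of $k$.
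\end{lemma}

\begin{proof}
Requiring variations to vanish at a given time changes the index by at most $n$. So it is enough to consider fixed endpoints, and then the index is additive up to $n$ under subdivision of the interval. As the Jacobi equation is periodic, the first claim follows.

For the second claim we follow \cite{GM2}. Let $\Pi$ be the monodromy of the Jacobi equation over the period $2\ell$. Let $N$ be the least common multiple of the orders of those eigenvalues of $\Pi$ that are roots of unity, and put $k_0=\gcd(k,N)$. Then $\ker(\Pi^k-1)=\ker(\Pi^{k_0}-1)$.

On $\Lambda=H^1(\mathbb{R}/2\mathbb{Z},M)$ consider the involution $R\gamma(s)=\sigma\gamma(-s)$. Restriction to $[0,1]$ identifies $\Lambda^R$ with $P(F,F)$. Let $Q$ be the dihedral group generated by $R$ and the shift by $2k_0/k$. It acts isometrically, preserves the energy, commutes with $K$ and fixes $c_k$. Iteration identifies $\Lambda^R$ with $\Lambda^Q$ equivariantly for $K$, takes $c_{k_0}$ to $c_k$, and multiplies the energy by a constant.

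Let $S$ be the normal space to $K\cdot c_k$ in $\Lambda$, and pull the energy back to $S$ by the exponential map. Then $S^R$ is a slice for $c_k$, and $S^Q$ corresponds to a slice for $c_{k_0}$. By invariance, the gradient on $S^R$ is tangent to $S^Q$ along $S^Q$. The null space of the Hessian on $S^R$ consists of $R$-invariant Jacobi fields of period $2k\ell$. These have period $2k_0\ell$, so the null space lies in $S^Q$.

The reduced function is obtained by solving the critical point equation in the directions orthogonal to the null space. By uniqueness of the solution, $S^R$ and $S^Q$ have the same reduced function. Thus $\dim\mathcal{C}_*$ depends only on $k_0$. Since $K\cdot c_k\cong K\cdot\dot c(0)$ for every $k$, the claim follows from \eqref{eq:slice}.
\end{proof}

The next lemma records how the symmetry restricts the local homology.

\begin{lemma}\label{Shape}
Let $\mathcal{O}=K\cdot c_k$ be an isolated critical orbit.
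\begin{enumerate}
\item[(a)] The dimension of $C_*(\mathcal{O})$ is even.
\item[(b)] If $F_0=\{x\}$ and $K$ is not transitive on the unit sphere of $T_xM$, then any two degrees in which $C_*(\mathcal{O})$ is nonzero differ by less than $n-1$.
\item[(c)] If $K$ is a torus, there are integers $u_s\geq0$ with $\dim C_s(\mathcal{O})=u_s+u_{s-1}$, where $u_s=0$ for $s<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $\sigma$ reverses initial vectors, so it acts freely on $\mathcal{O}$. Hence $\chi(\mathcal{O})$ is even. By \eqref{eq:slice} the Euler characteristic of $C_*(\mathcal{O})$ is even too, which gives (a).

In case (b) we have $n\geq 2$. The null space consists of normal Jacobi fields vanishing at $0$, so $\nu\leq n-1$. If two degrees differ by at least $n-1$, then $\nu=n-1$ and \eqref{eq:slice} shows that both $\mathcal{C}_\lambda$ and $\mathcal{C}_{\lambda+e}$ are nonzero. An isolated critical point is both a maximum and a minimum only when $e=0$. Then $\dim\mathcal{O}=n-1$ and $K$ is transitive on the unit sphere, contrary to the hypothesis.

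In case (c) the orbit is a torus of positive dimension, so the pair defining $C_*(\mathcal{O})$ in a tube fibres over a circle. If $\phi$ is the monodromy on the homology of the fibre, the Wang sequence gives (c), with $u_s$ the dimension of $\ker(\phi-1)$ in degree $s$.
\end{proof}

\section{The length filtration}\label{S:4}

Our aim in this section is to show that, on a monogenic manifold, the lengths at which homology classes of paths appear and disappear are controlled uniformly in the degree. No symmetry or finiteness assumption is needed. Throughout, $M$ is monogenic, $D=n+d-2$, and sublevel sets are taken with respect to length.

\subsection{Homology of path spaces}

\begin{lemma}\label{Series}
Let $N,N'\subset M$ be submanifolds of types $A_i$ and $A_k$, with $i\leq k\leq m-1-i$. Then the Poincar\'e series of $P(N,N')$ is
$$\frac{(1+z^d+\cdots+z^{id})(1+z^{(k+1)d-1})}{1-z^D}.$$
\end{lemma}

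\begin{proof}
The space $P(N,N')$ is the homotopy pullback of $N\to M\leftarrow N'$. Its Eilenberg--Moore spectral sequence starts from $\mathrm{Tor}^A(A_i,A_k)$. The module $A_k$ has a periodic free resolution whose maps are alternately multiplication by $a^{k+1}$ and by $a^{m-k}$, and both vanish on $A_i$. So $\mathrm{Tor}_s$ is a copy of $A_i$ with generator in total degree $g_s$, where
$$g_{2r}=rD,\qquad g_{2r+1}=rD+(k+1)d-1.$$
A differential lowers $s$ by at least two and raises the total degree by one. As $g_s$ is increasing and $id<D$, all differentials vanish.
\end{proof}

In particular $H_q(\Omega)$ is one dimensional for $q=rD$ and $q=rD+d-1$, and zero otherwise. Let $\alpha\in H_{d-1}(\Omega)$ and $y\in H_D(\Omega)$ be the nonzero classes, and let $\alpha^*$ be the class dual to $\alpha$.

\begin{lemma}\label{Pontryagin}
The Pontryagin products $y^r$ and $y^r\alpha$, for $r\geq0$, form a basis of $H_*(\Omega)$, and $\alpha^*\cap(y^r\alpha)=y^r$. For $x'\neq x$, the class $y^r$ is nonzero in $P(M\setminus\{x'\},x)$.
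\end{lemma}

\begin{proof}
The homology spectral sequence for $\Omega$ is multiplicative. It collapses at $\mathrm{Ext}_A(\F,\F)$, which is free, with generators in $\mathrm{Ext}^0$ and $\mathrm{Ext}^1$, over the polynomial algebra on the class in $\mathrm{Ext}^2$. This gives the basis.

The class $\alpha^*$ is primitive, so the cap product with it is a derivation. It kills $y$, because $H_{n-1}(\Omega)=0$ when $m\geq2$, while $y=\alpha^2$ when $m=1$.

Finally, $M\setminus\{x'\}$ is of type $A_{m-1}$. The quotient map $A_{m-1}\to A_0$ lifts to the periodic resolutions as the identity in even degrees. By naturality of the spectral sequence, the inclusion $\Omega\subset P(M\setminus\{x'\},x)$ induces an isomorphism in degree $rD$.
\end{proof}

\subsection{Cutting based loops}

For $z\in H_*(\Omega)$ let $\mathrm{cr}(z)$ be the infimum of those $t$ for which $z$ comes from $\Omega^t$. Put $\kappa_0=0$ and, for $r\geq1$,
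$$\kappa_r=\mathrm{cr}(y^r),\qquad h_r=\mathrm{cr}(y^{r-1}\alpha),\qquad p_r=\deg(y^{r-1}\alpha)=rD-n+1.$$
Concatenation adds lengths and cap products preserve sublevel sets. Therefore
\begin{equation}\label{eq:sub}
\kappa_{r+s}\leq\kappa_r+\kappa_s,\qquad \kappa_{r-1}\leq h_r\leq\kappa_{r-1}+\mathrm{cr}(\alpha).
\end{equation}

The next lemma divides a class by $y^r$ with a bounded loss of length. Its proof is the square of cuts of \cite{OAI,CDZ1}.

\begin{lemma}\label{Cut}
There is a constant $C$ with the following property. Let $r\geq1$, $b\geq h_r$, $q>p_r$ and $z\in H_q(\Omega^b)$. Then there are a lift $\hat y\in H_{rD}(\Omega^{h_r+C})$ of $y^r$ and a class $z'\in H_{q-rD}(\Omega^{b-h_r+3})$ such that $z=\hat y\cdot z'$ in $\Omega^{b+C+3}$.
\end{lemma}

\begin{proof}
Write $h=h_r$, $p=p_r$ and $b'=\max(\kappa_r,h)+1$. By \eqref{eq:sub} we have $h\leq b'\leq h+\kappa_1+1$. Choose a lift $\hat y$ of $y^r$ to $\Omega^{b'}$. The nonzero class of $H^p(\Omega)$ vanishes on $\Omega^h$, so it lifts to a class $T\in H^p(\Omega,\Omega^h)$.

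Let $\varphi$ be a diffeomorphism of $M$ close to the identity with $\varphi(x)\neq x$. Let $\Delta\subset M\times M$ be its graph, with Thom class $u$. Choose a neighbourhood $U$ of $\Delta$ which avoids $(x,x)$ and such that each $(v,v')\in U$ is joined by a unique minimizing segment $[v,v']$, shorter than both $1$ and the injectivity radius.

Put $Z=\Omega^{b'}\times\Omega^b\times[0,1]^2$ and $\mathrm{ev}(\gamma,\eta,s,t)=(\gamma(s),\eta(t))$. On $\mathrm{ev}^{-1}(U)$, exchanging tails defines two maps to $\Omega$:
$$f=\eta|_{[0,t]}\cdot[\eta(t),\gamma(s)]\cdot\gamma|_{[s,1]},\qquad
g=\gamma|_{[0,s]}\cdot[\gamma(s),\eta(t)]\cdot\eta|_{[t,1]},$$
where each piece is given one third of the time. They satisfy $L(f)+L(g)<b'+b+2$.

The class $\theta=\mathrm{ev}^*u\cup f^*T$ is supported on the closed set where $\mathrm{ev}\in\Delta$ and $L(f)\geq h$. This set lies in the open set $Z'$ where $\mathrm{ev}\in U$ and $L(f)>h-1$. By excision, the cap product with $\theta$ maps the homology of $Z$ to that of $Z'$, naturally under restriction to subspaces of $Z$. Note that $g(Z')\subset\Omega^{b''}$, where $b''=b'+b-h+3$.

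The class $\hat y\times z\times[\partial[0,1]^2]$ vanishes in $Z$. Since $Z'$ misses the corners of the square, the cap product of this class with $\theta$ is a sum of four classes, one over each open edge. Their images under $g$ add up to zero in $H_*(\Omega^{b''})$. We now identify these images.

\emph{The edge $s=0$.} Here $\mathrm{ev}$ and $g$ depend only on $(\eta,t)$. The part of $\mathrm{ev}^{-1}(U)$ over this edge is a product $\Omega^{b'}\times V$, and in it our class has the form $f^*T\cap(\hat y\times\zeta)$. Its projection to $V$ is zero by the K\"unneth formula, because $\deg\hat y>p$. As $g$ maps $V$ into $\Omega^{b+1}\subset\Omega^{b''}$, this edge contributes zero.

\emph{The edge $t=1$.} The same argument applies, using $q>p$ and $b\geq h$.

\emph{The edge $s=1$.} Here $\mathrm{ev}$ and $f$ depend only on $(\eta,t)$, and $g$ is $\gamma$ followed by a loop of length less than $b-h+3$ that depends only on $(\eta,t)$. The contribution is $\hat y\cdot z'$ with $z'\in H_{q-rD}(\Omega^{b-h+3})$.

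\emph{The edge $t=0$.} In the same way, the contribution is $y'\cdot z$ with $y'\in H_0(\Omega^{\kappa_1+4})$.

It remains to see that $y'$ has augmentation one. Put $x'=\varphi^{-1}(x)$, $\mathcal{P}=P(M,x)$ and $\mathcal{P}'=P(M\setminus\{x'\},x)$. The map $(\gamma,s)\mapsto\gamma|_{[s,1]}$ takes $y^r\times[0,1]$ to a class in $H_{rD+1}(\mathcal{P},\mathcal{P}')$. Its boundary is the image of $y^r$ in $\mathcal{P}'$, so it is nonzero by Lemma \ref{Pontryagin}. The Thom isomorphism $H_{rD+1}(\mathcal{P},\mathcal{P}')\cong H_p(\Omega)$ therefore takes it to $y^{r-1}\alpha$. The augmentation of $y'$ is the value of $T$ on this class, namely $1$.

Since $\Omega$ is connected, $\Omega^{\kappa_1+4}$ lies in one component of some $\Omega^C$. There $y'$ is the class of the constant loop, and the lemma follows.
\end{proof}

\begin{definition}
Let $\rho>0$. A space of paths $Y$ is \textbf{$\rho$-resonant} if there is a constant $C$ such that, for all $q$ and $t$, the map $H_q(Y^t)\to H_q(Y)$ has the following properties: it is zero if $t<\rho q-C$, it is onto if $t>\rho q+C$, and its kernel vanishes in $Y^{t+C}$.
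\end{definition}

For spheres of dimension at least three, the first two properties go back to Hingston and Rademacher \cite{HR}.

\begin{proposition}\label{Based}
The space $\Omega$ is $\rho$-resonant for some $\rho>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Cut} to a lift of $y^{r+s}$, with $b=\max(\kappa_{r+s}+1,h_r)$. Then $z'$ lifts $y^s$, so $\kappa_s\leq\max(\kappa_{r+s}-h_r+4,\,3)$. Each sublevel set carries only finitely many of the classes $y^s$, so $\kappa_s\to\infty$. Using \eqref{eq:sub}, for all large $s$ and all $r$ we get
$$\kappa_r+\kappa_s-\kappa_1-4\leq\kappa_{r+s}\leq\kappa_r+\kappa_s.$$
It follows that $\kappa_r=\rho Dr+O(1)$ for some $\rho>0$, and the same holds for $h_r$. This gives the first two properties.

Now let $z\in H_q(\Omega^b)$ vanish in $\Omega$. Take the largest $r\geq1$ with $h_r\leq b$ and $p_r<q$, and apply Lemma \ref{Cut}. If there is no such $r$, put $r=0$, $h_0=0$ and $z'=z$. Multiplication by $y^r$ is injective, so $z'$ vanishes in $\Omega$.

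By the choice of $r$, either $b<h_{r+1}$ or $q\leq p_{r+1}$. In the first case $z'$ lies in a fixed sublevel set, because $h_{r+1}-h_r$ is bounded, and so it vanishes in a fixed larger one. In the second case $\deg z'\leq d-1$, and Theorem \ref{FixedDegree} applies. In both cases $z'$ vanishes after a bounded increase of length, and hence so does $z=\hat y\cdot z'$.
\end{proof}

\subsection{Moving the endpoints}

\begin{proposition}\label{Transfer}
For all closed submanifolds $N,N'\subset M$, the space $P(N,N')$ is $\rho$-resonant, with the same $\rho$ as $\Omega$.
\end{proposition}

\begin{proof}
For an open set $W\subset N\times N'$, let $P_W$ consist of the paths with endpoints in $W$. Suppose first that $W$ is small, convex and nonempty. Joining $x$ to the endpoints by continuous families of paths of bounded length gives inverse homotopy equivalences between $P_W$ and $\Omega$. These maps and the homotopies increase length by a bounded amount, so $P_W$ is $\rho$-resonant.

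We now use induction on the number of convex sets in a union. By Mayer--Vietoris, it suffices to consider an exact sequence
$$X_q(t)\to Y_q(t)\to Z_q(t)\xrightarrow{\partial}X_{q-1}(t)\to Y_{q-1}(t),$$
natural in $t\leq\infty$, in which $X$ and $Y$ have the three properties, and to deduce them for $Z$. In what follows, ``soon'' means after a bounded increase of $t$.

Let $z\in Z_q(\infty)$. The class $\partial z$ is represented at level $\rho q+O(1)$, and the image of the representative in $Y$ soon vanishes. So $z$ is represented at such a level modulo the image of $Y_q(\infty)$, and this image is represented there too.

Let $z\in Z_q(t)$, with $t$ below $\rho q$ by a large constant. Then $\partial z$ soon vanishes, so $z$ soon comes from $Y_q$, where it soon vanishes.

Finally, let $t\geq\rho q-O(1)$ and let $z\in Z_q(t)$ vanish at infinity. Then $\partial z$ soon vanishes, so $z$ soon comes from a class $v$ in $Y_q$. At infinity $v$ comes from a class in $X_q(\infty)$, which is represented at level $t+O(1)$. After subtracting the image of this representative, $v$ vanishes at infinity, and hence soon. So does $z$.
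\end{proof}

\section{The doubling inequality}\label{S:5}

We now combine the two previous sections. Let $M$ be monogenic and let $K,\sigma$ be as in Section \ref{S:3}. Suppose that $F=F_0\sqcup F_1$ has two $K$-invariant components, of types $A_i$ and $A_j$ with $i\leq j$ and $i+j=m-1$. For $k=0,1$ put $P_k=P(F_0,F_k)$ and
$$f_k(t)=\dim H_*(P_k^t),\qquad b_k(t)=\dim\ker\bigl(H_*(P_k^t)\to H_*(P_k)\bigr).$$
Sublevel sets are again taken with respect to the energy.

The involution $\tau\gamma(s)=\sigma\gamma(1-s)$ acts on $P_0$ and preserves the energy. A fixed path is determined by its first half, which is an arbitrary path from $F_0$ to $F$. Thus
\begin{equation}\label{eq:fixed}
(P_0^{2t})^\tau\cong P_0^t\sqcup P_1^t,\qquad 0<t\leq\infty.
\end{equation}
If $2t$ is regular for $P_0$, then $t$ is regular for both $P_0$ and $P_1$.

\begin{proposition}\label{Doubling}
Under Assumption \ref{Finite} the function $b_0$ is bounded on regular values, and there is $t_0$ such that
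$$b_0(2t)\geq b_0(t)+b_1(t)$$
whenever $t>t_0$ and $2t$ is regular for $P_0$.
\end{proposition}

\begin{proof}
Let $C$ be the constant given by Proposition \ref{Transfer}. For regular $t$ and regular $t'\in[t+C,t+C+1]$ we have $b_k(t)\leq\dim H_*(P_k^{t'},P_k^t)$. This is bounded by \eqref{eq:local} and Lemma \ref{Iteration}. By Lemma \ref{Series}, both $P_0$ and $P_1$ have $2(i+1)$ homology classes per period $D$. Proposition \ref{Transfer} therefore gives
\begin{equation}\label{eq:rate}
f_k(t)=\frac{2(i+1)}{\rho D}\,t+O(1),\qquad k=0,1.
\end{equation}

Let $\mathcal{A}_t$ be the Borel cohomology of $P_0^{2t}$ for the action of $\tau$. It is a module over $\F[w]$, with $\deg w=1$. Let $e_t$ be the dimension of the kernel of $w$ on $\mathcal{A}_t$. The Gysin sequence reads
\begin{equation}\label{eq:Gysin}
0\to\mathcal{A}_t/w\mathcal{A}_t\to H^*(P_0^{2t})\to\ker(w|\mathcal{A}_t)\to0.
\end{equation}
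For finite $t$ with $2t$ regular, the module $\mathcal{A}_t$ is finitely generated and has $e_t$ cyclic torsion summands. By the localization theorem and \eqref{eq:fixed}, restriction gives
$$\mathcal{A}_t[w^{-1}]\cong H^*(P_0^t\sqcup P_1^t)[w^{\pm1}].$$
Hence
\begin{equation}\label{eq:Smith}
f_0(2t)=f_0(t)+f_1(t)+2e_t.
\end{equation}
By \eqref{eq:rate} the linear terms cancel, so $e_t$ is bounded. Every finite dimensional subspace of $\mathcal{A}_\infty$ injects into $\mathcal{A}_t$ for large $t$. It follows that $e_\infty$ is finite, and that $e_t\geq e_\infty$ for $t$ beyond some $t_0$.

We finish with a rank count modelled on \cite[Prop.~2.2]{CDZ2}. Put $v_k=f_k-b_k$, which is the dimension of the image of $H^*(P_k)$ in $H^*(P_k^t)$. Let $W$ be the image of $\mathcal{A}_\infty$ in $\mathcal{A}_t$. The restriction of $W$ to the fixed set lies in the image of $H^*(P_0\sqcup P_1)[w]$, so $W$ has rank at most $v_0(t)+v_1(t)$. It has at most $e_t$ torsion summands. By \eqref{eq:Gysin}, the image of $\mathcal{A}_\infty$ in $H^*(P_0)$ has codimension $e_\infty$. Therefore
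$$v_0(2t)\leq\dim(W/wW)+e_\infty\leq v_0(t)+v_1(t)+e_t+e_\infty.$$
Subtracting this from \eqref{eq:Smith} gives $b_0(2t)\geq b_0(t)+b_1(t)+e_t-e_\infty$, as required.
\end{proof}

\begin{proposition}\label{Parity}
Assumption \ref{Finite} fails in each of the following cases:
\begin{enumerate}
\item[(i)] $F_0=\{x\}$ and $K$ is not transitive on the unit sphere of $T_xM$;
\item[(ii)] $K$ is a torus, $d=2$ and $m\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that it holds. On the regular values in $(t_0,\infty)$ the function $b_0$ is bounded, integer valued and locally constant. So it attains its maximum on an open interval $I$ of regular values. By Proposition \ref{Doubling}, it equals this maximum at every regular value in $2^lI$, for every $l\geq0$. The same inequality then forces $b_1=0$ at the regular values of $P_1$ in $2^lI$. In other words, $H_*(P_1^t)\to H_*(P_1)$ is injective at all regular values in arbitrarily long intervals.

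Let $C$ be the constant of Proposition \ref{Transfer} for $P_1$. In a sufficiently long such interval we can choose regular values $t_\pm$, together with a positive multiple $q$ of $D$, so that $t_-<\rho q-C$ and $t_+>\rho q+C$. Consider
$$\beta(t)=\sum_{s\leq q}\dim H_s(P_1^t).$$

At $t_-$ there is no homology in degrees above $q$, so $\beta(t_-)=f_1(t_-)$. The space $P_1$ contains no constant paths, so this number is even by \eqref{eq:local} and Lemma \ref{Shape}(a).

At $t_+$ we have $\beta(t_+)=\sum_{s\leq q}\dim H_s(P_1)$. By Lemma \ref{Series}, the homology of $P_1$ comes in blocks of dimension $2(i+1)$. The $r$-th block lies in degrees $[rD,\,rD+n-1]$ and is one dimensional in degree $rD$. Since $n-1<D$, the number $\beta(t_+)$ is odd.

Between $t_-$ and $t_+$, the inclusions of regular sublevel sets are injective in homology. So crossing a critical level adds the local homologies of its orbits, without cancellation. In particular, these orbits satisfy $C_s(\mathcal{O})=0$ whenever $H_s(P_1)=0$. As $\beta$ changes parity, one of them has
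$$\sum_{s\leq q}\dim C_s(\mathcal{O})\quad\text{odd}.$$

In case (i), Lemma \ref{Shape}(a) shows that $C_*(\mathcal{O})$ is nonzero both in some degree $\leq q$ and in some degree $>q$. Here $i=0$, so the first degree above $q$ in which $P_1$ has homology is $q+n-1$. This contradicts Lemma \ref{Shape}(b).

In case (ii), Lemma \ref{Shape}(c) shows that $u_q$ is odd, so $C_{q+1}(\mathcal{O})\neq0$. But $j\geq1$, and therefore $H_{q+1}(P_1)=0$ by Lemma \ref{Series}. This is again a contradiction.
\end{proof}

\section{Closed geodesics on quotient stacks}\label{S:6}

We can now prove the results announced in the introduction.

\subsection{Stacks with a centre}

Recall that $x$ is a centre if $G\cdot x$ is discrete and some element of $G_x$ acts on $T_xM$ as $-\mathrm{id}$. In this situation $\dim M/G\geq2$ exactly when $G_x$ is not transitive on the unit sphere of $T_xM$.

\begin{theorem}\label{Main}
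Let a Lie group $G$ act properly and isometrically on a connected Riemannian manifold $M$, with $M/G$ compact of dimension at least two. If $x$ is a centre, then $[M/G]$ has infinitely many closed geodesics passing through $[x]$.
\end{theorem}

\begin{proof}
Let $\mathcal{R}$ be the set of unit vectors at $x$ whose geodesics meet $G\cdot x$ at some positive time. Every point $z\in G\cdot x$ has a point reflection $\sigma_z\in G_z$. As in Section \ref{S:3}, a geodesic $c$ with initial vector in $\mathcal{R}$ meets $G\cdot x$ exactly at the multiples of some $\ell>0$, and $\sigma_{c(\ell)}\sigma_x\,c(t)=c(t+2\ell)$. It is horizontal because $G\cdot x$ is discrete. So it gives a closed geodesic through $[x]$, and each closed geodesic arises in this way from at most two $G_x$-orbits in $\mathcal{R}$.

Suppose, for a contradiction, that $\mathcal{R}/G_x$ is finite. Replacing $M$ by its universal cover, and $G$ by the group of all lifts of its elements, changes neither $\mathcal{R}$ nor the action of $G_x$ on it. So we may assume that $M$ is simply connected. There are three cases.

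\emph{Case 1: $M$ is compact.} Put $K=G_x$, $\sigma=\sigma_x$ and $F_0=\{x\}$. The group $K$ acts faithfully on $T_xM$, so $\sigma$ is a central involution. Chords return to $x$, so Assumption \ref{Finite} holds.

By Lemma \ref{Iteration}, the iterates of chords with $\mu=0$ have local homology in bounded degrees. The iterates of the other chords contribute a bounded amount in each degree. Since each $H_q(\Omega)$ is finite dimensional, the Betti numbers of $\Omega$ are bounded. By Theorem \ref{McCleary}, $M$ is monogenic. By Theorem \ref{Bredon}, the fixed set of $\sigma$ is $\{x\}\sqcup F_1$ with $F_1$ of type $A_{m-1}$. This contradicts Proposition \ref{Parity}(i).

\emph{Case 2: $M$ is neither compact nor contractible.} Choose a field $\Bbbk$ over which $M$ has nonzero reduced homology. Then $H_q(\Omega;\Bbbk)\neq0$ for arbitrarily large $q$. Indeed, otherwise the product of top degree classes of the base and of the fibre would survive in the spectral sequence of the path fibration.

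Fix such a $q$. For each $z\in G\cdot x$ different from $x$, the critical points on $P(x,z)\simeq\Omega$ form isolated orbits of $G_x\cap G_z$, finitely many below each level. One of them must have index $\lambda\leq q\leq\lambda+n-1$. It has the form $c|_{[0,k\ell]}$ with $\dot c(0)\in\mathcal{R}$. The Jacobi equation along $c$ is periodic, so as in Lemma \ref{Iteration} we have $|\lambda-k\mu|\leq C$, with $C$ independent of $z$ and $q$, and with finitely many possibilities for $(\ell,\mu)$.

If we take $q>C+n$, then $\mu>0$ and $k\leq(q+C)/\mu$. So the distance from $x$ to $z$ is bounded independently of $z$. This is impossible, since $M/G$ is compact and $M$ is not.

\emph{Case 3: $M$ is contractible.} The identity component $G^0$ fixes $G\cdot x$ pointwise, so it is compact and has finite index in $G_x$. Every point of $G\cdot x$ is joined to $x$ by a minimizing geodesic. As $\mathcal{R}/G_x$ is finite, the number of points of $G\cdot x$ within distance $r$ of $x$ is $O(r)$.

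By the \v{S}varc--Milnor lemma, $G/G^0$ is a finitely generated infinite group of linear growth, quasi-isometric to $M$. Such a group is virtually cyclic \cite{WD}, so $M$ has two ends. But $n\geq2$, so $H^1_c(M)\cong H_{n-1}(M)=0$ and $M$ has one end. This completes the proof.
\end{proof}

The hypothesis on the dimension cannot be dropped: if $G_x$ is transitive on the unit sphere, there is only one geodesic through $[x]$.

\begin{corollary}
Let $M$ be a closed connected Riemannian manifold of dimension at least two, and let $x$ be an isolated fixed point of an isometric involution. Then infinitely many geometrically distinct closed geodesics of $M$ pass through $x$. They form infinitely many classes under the group of all isometries fixing $x$, unless that group is transitive on the directions at $x$.
\end{corollary}

\begin{proof}
Apply the proof of Theorem \ref{Main}, first to the group generated by the involution and then to the group of all isometries fixing $x$. In both cases $G\cdot x=\{x\}$, so the geodesics with initial vector in $\mathcal{R}$ are closed in $M$.
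\end{proof}

\begin{example}
Let $Q=[M/\Gamma]$ be a compact developable Riemannian orbifold of dimension at least two, with an isolated singular point whose local group has even order. An involution acting freely on the unit sphere is $-\mathrm{id}$. So infinitely many closed geodesics of $Q$ pass through that point, whatever the group $\Gamma$ is.
\end{example}

\begin{example}
Let $S^1$ act isometrically on a closed manifold $M$ with an isolated fixed point $x$. Let $2^r$ be the largest power of two that divides a weight at $x$, and suppose that it divides at least two weights. The component through $x$ of the fixed set of $\mathbb{Z}/2^r$ is totally geodesic, has dimension at least four, and has $x$ as a centre. Hence $[M/S^1]$ has infinitely many closed geodesics.

This covers every semifree action with an isolated fixed point in dimension at least four. The simplest instance is the suspension of the Hopf action, on $S^4$ with any invariant metric. Its orbit space is three dimensional and is not a Riemannian orbifold.
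\end{example}

\subsection{Torus quotients of projective spaces}

For the following class of stacks no centre is required.

\begin{theorem}\label{Torus}
Let $M$ be a closed simply connected Riemannian manifold with the mod $2$ cohomology ring of $\mathbb{C}P^m$, where $m\geq2$. For every nontrivial isometric action of a torus $T$ on $M$, the stack $[M/T]$ has infinitely many closed geodesics.
\end{theorem}

\begin{proof}
We may assume that the action is effective. Let $\sigma\in T$ be an involution, with fixed set $F$. It is homotopic to the identity, so the Lefschetz formula gives $\chi(F)=\chi(M)=m+1$. Thus $F$ is nonempty and does not have the cohomology of $\mathbb{R}P^m$. By Theorem \ref{Bredon} it has two components, of types $A_i$ and $A_j$ with $i\leq j$ and $i+j=m-1$. Both are invariant because $T$ is connected. By Proposition \ref{Parity}(ii), Assumption \ref{Finite} fails, and the theorem follows.
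\end{proof}

\begin{remark}
The second fixed component is essential to the method. Without it the linear terms in \eqref{eq:Smith} do not cancel, and the numbers $e_t$ are unbounded. For this reason our argument does not cover weighted projective spaces in general, nor arbitrary torus quotients of spheres.
\end{remark}

\begin{thebibliography}{CDZ2}

\bibitem[AJ]{AJ} M. Alexandrino, M. A. Javaloyes: \emph{On closed geodesics in the leaf spaces of singular Riemannian foliations}, arXiv:0901.3804.

\bibitem[Ba]{Ba} V. Bangert: \emph{On the existence of closed geodesics on two-spheres}, Internat. J. Math. \textbf{4} (1993), 1--10.

\bibitem[BMW]{BMW} J. Block, F. Manin, S. Weinberger: \emph{Persistent homology of function spaces}, to appear.

\bibitem[Br]{Br} G. Bredon: \emph{Introduction to compact transformation groups}, Academic Press (1972).

\bibitem[CDZ1]{CDZ1} Z. Chen, S. Deng, H. Zhang: \emph{Infinitely many closed geodesic images on simply connected compact rank-one symmetric spaces}, arXiv:2610.21054.

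\bibitem[CDZ2]{CDZ2} Z. Chen, S. Deng, H. Zhang: \emph{Infinitely many closed geodesics on manifolds with finite fundamental group}, arXiv:2612.19995.

\bibitem[CGG]{CGG} E. \c{C}ineli, V. Ginzburg, B. G\"urel: \emph{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, preprint (2024).

\bibitem[dHF]{dHF} M. del Hoyo, R. L. Fernandes: \emph{Riemannian metrics on differentiable stacks}, Math. Z. \textbf{292} (2019), 103--132.

\bibitem[dHdM]{dHdM} M. del Hoyo, M. de Melo: \emph{Geodesics on Riemannian stacks}, arXiv:1906.03459.

\bibitem[Fr]{Fr} J. Franks: \emph{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. \textbf{108} (1992), 403--418.

\bibitem[GH]{GH} M. Goresky, N. Hingston: \emph{Loop products and closed geodesics}, Duke Math. J. \textbf{150} (2009), 117--209.

\bibitem[GM1]{GM1} D. Gromoll, W. Meyer: \emph{On differentiable functions with isolated critical points}, Topology \textbf{8} (1969), 361--369.

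\bibitem[GM2]{GM2} D. Gromoll, W. Meyer: \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. \textbf{3} (1969), 493--510.

\bibitem[GuH]{GuH} K. Guruprasad, A. Haefliger: \emph{Closed geodesics on orbifolds}, Topology \textbf{45} (2006), 611--641.

\bibitem[HR]{HR} N. Hingston, H.-B. Rademacher: \emph{Resonance for loop homology of spheres}, J. Differential Geom. \textbf{93} (2013), 133--174.

\bibitem[La]{La} C. Lange: \emph{On the existence of closed geodesics on $2$-orbifolds}, Pacific J. Math. \textbf{294} (2018), 453--472.

\bibitem[LZ]{LZ} C. Lange, C. Zwickler: \emph{Closed geodesics on compact orbifolds and on noncompact manifolds}, arXiv:1909.10388.

\bibitem[Mc]{Mc} J. McCleary: \emph{On the mod $p$ Betti numbers of loop spaces}, Invent. Math. \textbf{87} (1987), 643--654.

\bibitem[Mi]{Mi} J. Milnor: \emph{Morse theory}, Princeton University Press (1963).

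\bibitem[OAI]{OAI} OpenAI: \emph{Infinitely many closed geodesic images on every Riemannian sphere}, preprint (2026), github.com/openai/math.

\bibitem[OV]{OV} C. Ortiz, F. Valencia: \emph{Morse theory on Lie groupoids}, arXiv preprint (2022).

\bibitem[RO]{RO} \emph{Rank-one filtered wrapped Floer homology with applications to the multiplicity of brake orbits}, arXiv:2612.40146.

\bibitem[Sh]{Sh} E. Shelukhin: \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. \textbf{195} (2022), 775--839.

\bibitem[Wa]{Wa} Y. Wang: \emph{A solution to the closed geodesic problem for simply connected manifolds}, arXiv:2612.26942.

\bibitem[WD]{WD} A. Wilkie, L. van den Dries: \emph{An effective bound for groups of linear growth}, Arch. Math. \textbf{42} (1984), 391--396.

\end{thebibliography}

\end{document}
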